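\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\nk}[1]{\lvert #1\rvert_{\K}}

\begin{document}

\title[Koba-Nielsen Amplitudes by Scaling]{Koba-Nielsen String Amplitudes without Resolution of Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bocardo-Gaspar, Veys and Z\'u\~niga-Galindo on the convergence and meromorphic continuation of Koba-Nielsen integrals over local fields. Embedded resolution of singularities is replaced by an induction on set partitions, whose step is one change of scale. The argument treats all local fields together, in any characteristic. It determines the exact domain of convergence, and it writes the integral as an explicit product of gamma factors, or Euler factors, times an entire function.
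\end{abstract}

\maketitle

\section{Introduction}

Tree-level string amplitudes are integrals of products of complex powers of the distances between points on a line \cite{KN}. They can be written over the real, the complex and the $p$-adic numbers, and the relations among these versions have been studied since the 80s, see e.g. \cite{FW}. They resemble the local zeta functions of Gel'fand, Weil and Igusa \cite{GS}, \cite{Igusa}, but they contain no test function. For this reason it is not obvious that they converge for any value of the exponents.

Let $\K$ be a local field and let $N\geq4$. The \textit{Koba-Nielsen local zeta function} is
\begin{equation}\label{Z}
Z_{\K}^{(N)}(\bs):=\int\limits_{\K^{N-3}}\prod_{j=2}^{N-2}\nk{x_j}^{s_{1j}}\nk{1-x_j}^{s_{(N-1)j}}\prod_{2\leq i<j\leq N-2}\nk{x_i-x_j}^{s_{ij}}\prod_{j=2}^{N-2}dx_j,
\end{equation}
where $\bs=(s_{ij})\in\C^{\bd}$ and $\bd=\frac{N(N-3)}{2}$. The amplitude $A_{\K}^{(N)}(\bk)$ is obtained by taking for $s_{ij}$ the Minkowski product $\bk_i\bk_j$ of two momenta.

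For $\K$ of characteristic zero, Bocardo-Gaspar, Veys and Z\'u\~niga-Galindo proved that (\ref{Z}) converges and is holomorphic in a region given by $2^{N-1}-N-1$ inequalities, and that this region contains the set $-\frac{2}{N-2}<\re(s_{ij})<-\frac{2}{N}$. They also proved that (\ref{Z}) continues meromorphically to $\C^{\bd}$, with poles on explicit hyperplanes, and that in the $p$-adic case the continuation is rational in the $q^{-s_{ij}}$, where $q$ is the size of the residue field. See \cite[Theorems 4.1 and 6.1, Proposition 5.3]{BVZ}, and \cite[Theorem 7.1]{BVZ} for the amplitudes. Their proof uses an embedded resolution of singularities.

In this article we prove all these statements using only Fubini's theorem, partitions of unity and an integral in one variable, see Theorems \ref{main} and \ref{amplitudes}. There are two steps. First, we let the point $1$ move too. The integrand becomes homogeneous, and (\ref{Z}) becomes a single integral with compact support. Second, we rescale one group of points about one of its members. The integral over the scale produces one gamma factor and a new test function, on whose support the points of the group never all coincide. The group can then be divided in two, and we conclude by induction.

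\section{Discussion of the result and of earlier proofs}

The proof in \cite{BVZ} divides (\ref{Z}) into $2^{N-3}$ integrals and inverts the large variables in each of them. It then blows up centres of increasing dimension until the divisor has normal crossings, computes the numerical data, continues the resulting monomial integrals, and checks that their domains of convergence intersect. Veys and Z\'u\~niga-Galindo \cite{VZ} later treated real integrals over polyhedra with the same resolution, which is the moduli space $\overline{\mathfrak{M}}_{0,N}$. This space also underlies the work of Brown and Dupont \cite{BD}. Sussman \cite{Sussman} treats integrals over a real simplex by blowing it up to an associahedron. In the non-Archimedean case there are proofs without resolution, which sort the points by residue classes: see \cite{BGZ} for (\ref{Z}), and Webster \cite{W1}, \cite{W2} for log-Coulomb gases in any characteristic. Webster's formulas involve the same affine functions $\alpha_S$ that we use below. These last methods do not apply to $\R$ or $\C$.

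Our change of scale plays the role of one blow-up. The simplification is that its output is a sum of integrals \textit{of the same type, on the same vector space}, see (\ref{key}). Hence no manifold is constructed, no charts are composed, and there are no normal crossings to verify. There is also no separate analysis at infinity. The five families of inequalities in \cite[Proposition 5.3]{BVZ} become a single family. As by-products, the hypothesis on the characteristic disappears, and the list of candidate poles over $\R$ and $\C$ is shorter than in \cite{BVZ}, see Remark \ref{compare}.

The individual ingredients are classical. Lemma \ref{tate} is a version with parameters of a result of Tate \cite{Tate} and of Gel'fand and Shilov \cite[Chapter I]{GS}. Continuation of complex powers by an induction based on homogeneity goes back to \cite[Chapter III]{GS}. Cut-off functions with multiplicative average $1$ are used for homogeneous distributions in \cite[Section 3.2]{Hormander}. Covering the complement of a diagonal by the sets where the points separate into two groups is the basis of Epstein-Glaser renormalization \cite{EG}. The closest arguments that we know are in \cite{NST} and \cite{DFKR}, where this covering is combined with the extension of homogeneous distributions in order to study Feynman amplitudes in position space. Here the induction runs over partitions and modifies the test function. As a result we handle only absolutely convergent integrals, and no distributions have to be multiplied, glued or extended.

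\section{Local Fields and Local Zeta Functions in One Variable}

\subsection{Local fields}

Throughout, $\K$ is a non-discrete locally compact field, $dx$ is an additive Haar measure, and the modulus $\nk{\cdot}$ is defined by $d(ax)=\nk{a}\,dx$. The measure $d^{\times}t:=dt/\nk{t}$ on $\K^{\times}$ is invariant under multiplication and inversion. If $\K$ is $\R$ or $\C$, we call it an \textit{$\R$-field}; then $\nk{a}=|a|^{\delta}$ with $\delta:=[\K:\R]$. Otherwise we call it a \textit{$p$-field}; then $\nk{\K^{\times}}=q^{\mathbb{Z}}$. The word \textit{smooth} means $C^{\infty}$ for an $\R$-field and locally constant for a $p$-field. We put $\N=\{0,1,2,\ldots\}$ and
\[
\zeta_{\K}(z):=\begin{cases}\Gamma(\delta z/2)&\text{for an $\R$-field,}\\ (1-q^{-z})^{-1}&\text{for a $p$-field.}\end{cases}
\]

Let $\cO$ be the ring of entire functions on $\C^{\bd}$ for an $\R$-field, and the ring of Laurent polynomials in the $q^{-s_{ij}}$ for a $p$-field. An \textit{exponent} is an affine function of $\bs$ with integer coefficients. For every exponent $\alpha$ we have $1/\zeta_{\K}(\alpha)\in\cO$.

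\subsection{Test functions with parameters}

The \textit{support} of a function $\Phi(x,\bs)$ on $\K^n\times\C^{\bd}$ will mean the closure of the set of $x\in\K^n$ for which $\Phi(x,\cdot)\not\equiv0$.

\begin{definition}
The function $\Phi$ is \textit{admissible} on $\K^n$ if its support is compact and the following holds. For an $\R$-field, $\Phi$ is $C^{\infty}$ in $(x,\bs)$ and holomorphic in $\bs$. For a $p$-field, $x\mapsto\Phi(x,\cdot)$ is a locally constant map from $\K^n$ to $\cO$.
\end{definition}

An admissible function $\Phi$ has two immediate properties:
\begin{enumerate}
\item[(a)] $\int_{\K^n}\Phi(x,\bs)\,dx$ belongs to $\cO$;
\item[(b)] if $\alpha$ is an exponent and $\ell$ is a linear form with no zero on the support of $\Phi$, then $\nk{\ell}^{\alpha}\Phi$, extended by zero, is admissible.
\end{enumerate}
The next lemma is the only analytic continuation that we need.

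\begin{lemma}\label{tate}
Let $\Phi$ be admissible on $\K\times\K^n$ and let $\alpha$ be an exponent. There is an admissible function $\Psi$ on $\K^n$ such that
\[
\int_{\K^{\times}}\nk{t}^{\alpha(\bs)}\,\Phi(t,x,\bs)\,d^{\times}t=\zeta_{\K}(\alpha(\bs))\,\Psi(x,\bs)\qquad\text{when }\re\alpha(\bs)>0.
\]
\end{lemma}

\begin{proof}
For a $p$-field, $\Phi$ is a finite sum of products of the characteristic function of a ball $D\subset\K$ and an admissible function on $\K^n$. If $0\notin D$, then $\nk{t}$ is constant on $D$, so $\int_D\nk{t}^{\alpha}d^{\times}t$ has the form $cq^{-m\alpha}$ with $m\in\mathbb{Z}$. If $0\in D$, this integral is a geometric series, with sum of the form $cq^{-m\alpha}\zeta_{\K}(\alpha)$. Both expressions lie in $\zeta_{\K}(\alpha)\cO$.

For an $\R$-field, put $z=\delta\alpha(\bs)/2$ and write $t=ru$ with $r>0$, $|u|=1$. Then $d^{\times}t=du\,dr/r$ for a Haar measure $du$ on the group $|u|=1$. The function $\Phi_0(r,x,\bs):=\int\Phi(ru,x,\bs)\,du$ is smooth and even in $r\in\R$. By induction, so are the functions
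\[
\Phi_{m+1}(r,x,\bs):=-\frac{1}{2r}\,\partial_r\Phi_m(r,x,\bs)=-\frac12\int_0^1(\partial_r^2\Phi_m)(vr,x,\bs)\,dv.
\]
They are holomorphic in $\bs$ and vanish for $(r,x)$ outside a fixed compact set. Hence, in the region $\re(z)>-m$, the function
\[
\Psi_m(x,\bs):=\frac{1}{\Gamma(z+m)}\int_0^{\infty}r^{2z+2m-1}\,\Phi_m(r,x,\bs)\,dr
\]
is smooth in $(x,\bs)$ and holomorphic in $\bs$. An integration by parts gives $\Psi_m=\Psi_{m+1}$ in this region. So the $\Psi_m$ define one admissible function $\Psi$, and the case $m=0$ is the required identity.
\end{proof}

\section{Koba-Nielsen Local Zeta Functions and Clusters}

Put $V:=\{1,\ldots,N-1\}$ and $s_{ji}:=s_{ij}$. In (\ref{Z}) there is one variable for each pair in $V$, except for the pair $\{1,N-1\}$. We \textit{define} the exponent $s_{1(N-1)}$ by the relation
\begin{equation}\label{relation}
\sum_{1\leq i<j\leq N-1}s_{ij}=-(N-2).
\end{equation}

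\begin{definition}
A \textit{cluster} is a subset $S\subsetneq V$ with $\sharp S\geq2$. We denote by $\cC$ the set of the $2^{N-1}-N-1$ clusters, and we put
\begin{gather}
\alpha_S(\bs):=\sharp S-1+\sum_{i,j\in S,\ i<j}s_{ij},\label{alpha}\\
\cH:=\{\bs\in\C^{\bd};\ \re\alpha_S(\bs)>0\text{ for all }S\in\cC\}.\nonumber
\end{gather}
\end{definition}

If $\{1,N-1\}\not\subseteq S$, then (\ref{alpha}) involves only the original variables. Otherwise $S=V\setminus J$ with $\emptyset\neq J\subseteq\{2,\ldots,N-2\}$, and (\ref{relation}) gives
\begin{equation}\label{infinity}
\alpha_{V\setminus J}(\bs)=-\sharp J-\sum_{i<j,\ \{i,j\}\cap J\neq\emptyset}s_{ij}.
\end{equation}
Thus each $\alpha_S$ is non-constant. Either its coefficients are $0$ or $1$ and its constant term is positive, or its coefficients are $0$ or $-1$ and its constant term is negative.

\begin{theorem}\label{main}
Let $\K$ be any local field and let $N\geq4$.

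\noindent{\rm(i)} The integral $Z_{\K}^{(N)}(\bs)$ converges absolutely if and only if $\bs\in\cH$.

\noindent{\rm(ii)} The region $\cH$ contains the set
\begin{equation}\label{box}
-\frac{2}{N-2}<\re(s_{ij})<-\frac{2}{N}\qquad\text{for all $\bd$ variables }s_{ij}.
\end{equation}

\noindent{\rm(iii)} There is a function $E\in\cO$ such that, for $\bs\in\cH$,
\begin{equation}\label{product}
Z_{\K}^{(N)}(\bs)=E(\bs)\prod_{S\in\cC}\zeta_{\K}(\alpha_S(\bs)).
\end{equation}
In particular, $Z_{\K}^{(N)}$ is holomorphic in $\cH$ and continues meromorphically to $\C^{\bd}$. Its poles lie on the hyperplanes $\alpha_S+t=0$, with $S\in\cC$, where $t\in2\N$ if $\K=\R$ and $t\in\N$ if $\K=\C$. For a $p$-field it is a rational function in the $q^{-s_{ij}}$, and each pole satisfies $\re(\alpha_S)=0$ for some $S\in\cC$.
\end{theorem}

\begin{remark}\label{compare}
With $J\subseteq\{2,\ldots,N-2\}$, the five families of inequalities in \cite[Proposition 5.3]{BVZ} are the conditions $\re(\alpha_S)>0$ for the following clusters, in this order: the pairs other than $\{1,N-1\}$; the sets $J\cup\{1\}$ with $\sharp J\geq2$; the sets $J\cup\{N-1\}$ with $\sharp J\geq2$; the sets $J$ with $\sharp J\geq3$; and the sets $V\setminus J$ with $\sharp J\geq1$. So $\cH$ is the region found in \cite{BVZ}. For $\R$-fields, the candidate poles given there are the hyperplanes $\alpha_S+t=0$, with $t\in\N$ for $\R$ and $t\in\frac12\N$ for $\C$. Hence Theorem \ref{main} contains \cite[Theorems 4.1 and 6.1, Proposition 5.3]{BVZ}.
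\end{remark}

\section{The Proof}

We work on the vector space $X:=\{x\in\K^{V};\ x_1=0\}$, with the measure $dx=dx_2\cdots dx_{N-1}$. To a partition $\pi$ of $V$ we attach the function, defined almost everywhere,
\[
F_{\pi}(x,\bs):=\prod_{S\in\pi}\ \prod_{i,j\in S,\ i<j}\nk{x_i-x_j}^{s_{ij}}.
\]
We will see that $Z_{\K}^{(N)}(\bs)$ is the integral of $F_{\{V\}}$ against a test function $\chi$ vanishing near the origin, and we will refine the partition one block at a time. The following example only illustrates the method.

\subsection{Example}

For $N=4$, the singularities of $F_{\{V\}}$ lie on the three lines $x_2=0$, $x_2=x_3$, $x_3=0$, which do not meet on the support of $\chi$. They contribute factors $\zeta_{\K}$ with the arguments
\[
s_{12}+1,\qquad s_{23}+1,\qquad s_{13}+1=-s_{12}-s_{23}-1.
\]
The third line takes the place of the point at infinity.

For $N=5$, three of the four points can meet on the support of $\chi$, say $x_1=x_2=x_3$. Near this locus the factors involving $x_4$ are smooth, and we absorb them into the test function. The substitution $(x_2,x_3)\mapsto(tx_2,tx_3)$ and Lemma \ref{tate} produce the factor $\zeta_{\K}(s_{12}+s_{13}+s_{23}+2)$. On the support of the new test function at most two of $x_1,x_2,x_3$ coincide, as in the case $N=4$.

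\subsection{Scaling a block}

Fix $S\subseteq V$ with $\sharp S\geq2$, and let $b=\min S$. In the coordinate system $x_2,\ldots,x_{N-1}$ we replace $x_i$ by $y_i:=x_i-x_b$ for each $i\in S\setminus\{b\}$, and we denote the remaining coordinates by $w$. Then $x=(y,w)$ and $dx=dy\,dw$. For $t\in\K$ we put
\[
t\cdot x:=(ty,w).
\]
This map multiplies the differences $x_i-x_j$ with $i,j\in S$ by $t$, and it fixes the $x_j$ with $j\notin S$. Therefore, if the cluster $S$ is a block of $\pi$ and $t\neq0$,
\begin{equation}\label{scaling}
F_{\pi}(t\cdot x,\bs)\,d(t\cdot x)=\nk{t}^{\alpha_S(\bs)}F_{\pi}(x,\bs)\,dx.
\end{equation}

\begin{lemma}\label{cutoff}
There are smooth functions $\chi_A\geq0$ on $\K^{\sharp S-1}$ with compact support, indexed by the sets $A$ with $b\in A\subsetneq S$, such that:

\noindent{\rm(i)} if $y\in\operatorname{supp}\chi_A$, then $x_i\neq x_j$ for all $i\in A$ and $j\in S\setminus A$;

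\noindent{\rm(ii)} the sum $\chi:=\sum_A\chi_A$ satisfies $\int_{\K^{\times}}\chi(ty)\,d^{\times}t=1$ for all $y\neq0$.
\end{lemma}

\begin{proof}
Let $\|y\|$ be the $\delta$-th power of the Euclidean norm for an $\R$-field, and $\max_i\nk{y_i}$ for a $p$-field. For $y\neq0$ this function is smooth, takes values in $\nk{\K^{\times}}$, and satisfies $\|ty\|=\nk{t}\|y\|$. Choose $h\geq0$ in $C_c^{\infty}(0,\infty)$ with $\int h(\nk{t})\,d^{\times}t=1$. Then $\chi(y):=h(\|y\|)$ satisfies (ii), by the invariance of $d^{\times}t$.

The support of $\chi$ is compact and does not contain $0$. Every $y\neq0$ satisfies the open condition in (i) for some $A$, namely $A=\{i\in S;\ x_i=x_b\}$. We obtain the $\chi_A$ by multiplying $\chi$ by a smooth partition of unity subordinate to this cover.
\end{proof}

\subsection{The induction}

We denote by $\cC_{\pi}$ the set of clusters that are contained in a block of $\pi$.

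\begin{proposition}\label{induction}
Let $\pi\neq\{V\}$ be a partition of $V$ and let $\Phi$ be admissible on $X$. There is a function $E\in\cO$ such that, for all $\bs\in\cH$,
\[
\int_XF_{\pi}(x,\bs)\,\Phi(x,\bs)\,dx=E(\bs)\prod_{T\in\cC_{\pi}}\zeta_{\K}(\alpha_T(\bs)),
\]
and the integral converges absolutely.
\end{proposition}

\begin{proof}
We use descending induction on the number of blocks. If all blocks are singletons, then $F_{\pi}=1$ and the statement is property (a).

Otherwise, choose a block $S$ with $\sharp S\geq2$. It is a cluster, because $\pi\neq\{V\}$. Take the functions $\chi_A$ of Lemma \ref{cutoff}. Let $\pi_A$ be the partition obtained by dividing $S$ into $A$ and $S\setminus A$, and put
\[
\Phi_A(t,x,\bs):=\chi_A(y)\,\Phi(t\cdot x,\bs)\prod_{i\in A,\ j\in S\setminus A}\nk{x_i-x_j}^{s_{ij}}.
\]
On the support of $\chi_A(y)\Phi(t\cdot x,\bs)$, the vector $y$ stays in a compact set not containing $0$, and $(ty,w)$ is bounded. Hence $t$ and $x$ are bounded. By Lemma \ref{cutoff}(i) and property (b), $\Phi_A$ is admissible on $\K\times X$.

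We insert $1=\sum_A\int\chi_A(t^{-1}y)\,d^{\times}t$ in the integral, and then replace $x$ by $t\cdot x$. By (\ref{scaling}), and omitting $\bs$ from the notation,
\begin{equation}\label{key}
\begin{aligned}
\int_XF_{\pi}(x)\Phi(x)\,dx&=\sum_A\int_{\K^{\times}}\int_X\nk{t}^{\alpha_S}F_{\pi}(x)\,\Phi(t\cdot x)\,\chi_A(y)\,dx\,d^{\times}t\\
&=\sum_A\int_XF_{\pi_A}(x)\left(\int_{\K^{\times}}\nk{t}^{\alpha_S}\,\Phi_A(t,x)\,d^{\times}t\right)dx.
\end{aligned}
\end{equation}
To justify this, fix $\bs\in\cH$. Since $\chi_A\geq0$, Tonelli's theorem gives (\ref{key}) with all integrands replaced by their absolute values. The last line is then finite, because $\Phi_A$ is bounded with compact support, $\re(\alpha_S)>0$, and $F_{\pi_A}$ is locally integrable by the induction hypothesis. This proves absolute convergence, and (\ref{key}) follows from Fubini's theorem.

By Lemma \ref{tate}, the inner integral in the last line equals $\zeta_{\K}(\alpha_S)\Psi_A$ with $\Psi_A$ admissible on $X$. Thus
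\begin{equation}\label{recursion}
\int_XF_{\pi}\,\Phi\,dx=\zeta_{\K}(\alpha_S)\sum_A\int_XF_{\pi_A}\,\Psi_A\,dx.
\end{equation}
We apply the induction hypothesis to each term. The result follows, since $\cC_{\pi_A}\subseteq\cC_{\pi}\setminus\{S\}$ and $1/\zeta_{\K}(\alpha_T)\in\cO$ for every cluster $T$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
\textbf{(1)} \textit{Convergence and formula (\ref{product}).} Take $\chi=\sum_A\chi_A$ as in Lemma \ref{cutoff} for $S=V$. In this case $y=(x_2,\ldots,x_{N-1})$, so $\chi$ has compact support in $X$. Write each $x\in X$ with $x_{N-1}\neq0$ as $x=tx'$, where $x'=(0,x_2',\ldots,x_{N-2}',1)$. Then $dx=\nk{t}^{N-2}d^{\times}t\,dx'$, while (\ref{relation}) gives
\[
F_{\{V\}}(tx',\bs)=\nk{t}^{-(N-2)}F_{\{V\}}(x',\bs).
\]
Moreover, $F_{\{V\}}(x',\bs)$ is the integrand of (\ref{Z}). By Lemma \ref{cutoff}(ii),
\begin{equation}\label{compact}
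\begin{aligned}
Z_{\K}^{(N)}(\bs)&=\int_XF_{\{V\}}\,\chi\,dx\\
&=\sum_A\int_XF_{\{A,V\setminus A\}}\Bigl(\chi_A\prod_{i\in A,\ j\notin A}\nk{x_i-x_j}^{s_{ij}}\Bigr)dx.
\end{aligned}
\end{equation}
For real $\bs$ this is an identity in $[0,\infty]$. Taking absolute values in the integrands amounts to replacing $\bs$ by $\re(\bs)$. So (\ref{compact}) holds, with absolutely convergent integrals, whenever it is finite at $\re(\bs)$. The functions in parentheses are admissible by property (b). Proposition \ref{induction} now gives absolute convergence in $\cH$. It also gives (\ref{product}), again because $1/\zeta_{\K}(\alpha_T)\in\cO$. The remaining assertions of (iii) are read off from (\ref{product}), as $\cH$ is non-empty by the next step.

\smallskip
\textbf{(2)} \textit{The set (\ref{box}).} Let $\bs$ satisfy (\ref{box}), and let $S$ be a cluster. If $\{1,N-1\}\not\subseteq S$, put $m=\sharp S\leq N-2$. Then
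\[
\re(\alpha_S)>m-1-\binom{m}{2}\frac{2}{N-2}=(m-1)\Bigl(1-\frac{m}{N-2}\Bigr)\geq0.
\]
Otherwise $S=V\setminus J$ with $1\leq m:=\sharp J\leq N-3$. The sum in (\ref{infinity}) has $\frac{m(2N-3-m)}{2}\geq\frac{mN}{2}$ terms, so $\re(\alpha_S)>-m+\frac{mN}{2}\cdot\frac{2}{N}=0$.

\smallskip
\textbf{(3)} \textit{Divergence outside $\cH$.} We may assume that $\bs$ is real, with $\alpha_S(\bs)\leq0$ for some cluster $S$. Choose $a\in X$ such that, for $i\neq j$, we have $a_i=a_j$ exactly when $i,j\in S$. Then $a\neq0$, so after multiplying $a$ by a scalar we have $\chi(a)>0$. Let $\pi$ consist of $S$ and singletons, and use the coordinates $(y,w)$ attached to $S$. On a small product $W$ of balls centred at $a$, we have $F_{\{V\}}\chi\geq cF_{\pi}$ with $c>0$. Since $y=0$ at $a$, we have $t\cdot W\subseteq W$ for $0<\nk{t}\leq1$, and (\ref{scaling}) gives
\[
\int_{t\cdot W}F_{\pi}\,dx=\nk{t}^{\alpha_S}\int_WF_{\pi}\,dx\geq\int_WF_{\pi}\,dx>0.
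\]
The measure of $t\cdot W$ tends to $0$ as $t\to0$. Hence $F_{\pi}$ is not integrable on $W$, and $Z_{\K}^{(N)}(\bs)=\infty$ by (\ref{compact}).
\end{proof}

\section{Meromorphic Continuation of the Amplitudes}

Fix $l\geq1$. Let $\bk=(\bk_1,\ldots,\bk_{N-1})$, with $\bk_i=(k_{0,i},\ldots,k_{l,i})\in\C^{l+1}$, and put $\bk_i\bk_j=-k_{0,i}k_{0,j}+\sum_{m=1}^lk_{m,i}k_{m,j}$. Let $M:\C^{(N-1)(l+1)}\to\C^{\bd}$ be the polynomial map given by $s_{ij}=\bk_i\bk_j$ for the $\bd$ variables of (\ref{Z}). By definition, $A_{\K}^{(N)}=Z_{\K}^{(N)}\circ M$. The passage from $Z_{\K}^{(N)}$ to $A_{\K}^{(N)}$ is the one in \cite[Section 7]{BVZ}, and we include it for completeness.

Choose $0<B<C<\frac{1}{N-2}$ with $C-B=\frac1N$, and write $k_{m,i}=a_{m,i}+\sqrt{-1}\,b_{m,i}$ with $a_{m,i},b_{m,i}\in\R$. Let $\mathcal{U}$ be the non-empty open set where, for all $i$ and all $m\geq1$,
\[
a_{0,i},\ \sqrt{l}\,b_{m,i}\in\Bigl(\sqrt{C},\tfrac{1}{\sqrt{N-2}}\Bigr)\qquad\text{and}\qquad b_{0,i},\ \sqrt{l}\,a_{m,i}\in\bigl(0,\sqrt{B}\bigr).
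\]

\begin{theorem}\label{amplitudes}
For any local field $\K$, the integral $A_{\K}^{(N)}(\bk)$ converges absolutely and is holomorphic in $M^{-1}(\cH)$, which contains $\mathcal{U}$. It continues meromorphically to $\C^{(N-1)(l+1)}$ as
\begin{equation}\label{A}
A_{\K}^{(N)}(\bk)=E(M(\bk))\prod_{S\in\cC}\zeta_{\K}\bigl(\alpha_S(M(\bk))\bigr).
\end{equation}
Its poles lie in the inverse image under $M$ of the sets listed in Theorem \ref{main}{\rm(iii)}. For a $p$-field it is a rational function in the $q^{-\bk_i\bk_j}$.
\end{theorem}

\begin{proof}
We have
\[
\re(\bk_i\bk_j)=\Bigl(b_{0,i}b_{0,j}+\sum_{m=1}^la_{m,i}a_{m,j}\Bigr)-\Bigl(a_{0,i}a_{0,j}+\sum_{m=1}^lb_{m,i}b_{m,j}\Bigr).
\]
On $\mathcal{U}$, the first bracket lies in $(0,2B)$ and the second in $(2C,\frac{2}{N-2})$. So $M(\mathcal{U})$ is contained in the set (\ref{box}), and Theorem \ref{main} gives the first assertion and the identity (\ref{A}) on $M^{-1}(\cH)$. The entire functions $1/\zeta_{\K}(\alpha_S\circ M)$ do not vanish on $\mathcal{U}$. Hence the right-hand side of (\ref{A}) is meromorphic, and it has the stated properties.
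\end{proof}

\section{Amplitudes and Gamma Factors}

We end with three comments on formula (\ref{product}), which are not used above.

\subsection{Physical meaning of the exponents}

Put $\bk_N=-\sum_{i<N}\bk_i$, and assume that $\bk_i\bk_i=2$ for $i=1,\ldots,N$. Then the products $\bk_i\bk_j$ satisfy (\ref{relation}). So the auxiliary exponent $s_{1(N-1)}$ is $\bk_1\bk_{N-1}$, and
\[
\alpha_S=\frac12\Bigl(\sum_{i\in S}\bk_i\Bigr)^2-1.
\]
Thus (\ref{A}) has one factor for each channel of the scattering process.

\subsection{The case of four points}

For $N=4$, the classical evaluation of the beta integral over $\R$, $\C$ or $\mathbb{Q}_p$, see \cite[Chapter 2]{GGP} and \cite{FW}, reads
\[
Z_{\K}^{(4)}(\bs)=c_{\K}\prod_{S\in\cC}\frac{\zeta_{\K}(\alpha_S)}{\zeta_{\K}(1-\alpha_S)},
\]
where $c_{\K}>0$ depends on the normalization of the measure. In this case no factor can be removed from (\ref{product}).

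\subsection{Sums of products of gamma functions}

The partitions in (\ref{compact}) have two blocks, so (\ref{recursion}) reaches the partition into singletons after exactly $N-3$ steps. If we do not reduce to a common denominator, we obtain $Z_{\K}^{(N)}$ as a finite sum of terms
\[
E'(\bs)\,\zeta_{\K}(\alpha_{S_1})\cdots\zeta_{\K}(\alpha_{S_{N-3}}),\qquad E'\in\cO,
\]
where $S_1,\ldots,S_{N-3}$ are distinct clusters, any two of which are nested or disjoint. This is the analogue, over every local field, of Sussman's expansion for integrals over a real simplex \cite[Theorem 1.1]{Sussman}; compare also \cite[Section 8.2]{BVZ}.

\begin{thebibliography}{99}

\bibitem{BGZ} M. Bocardo-Gaspar, H. Garc\'{\i}a-Compe\'an, W. A. Z\'u\~niga-Galindo, \textit{Regularization of $p$-adic string amplitudes, and multivariate local zeta functions}, Lett. Math. Phys. 109 (2019), 1167--1204.

\bibitem{BVZ} M. Bocardo-Gaspar, W. Veys, W. A. Z\'u\~niga-Galindo, \textit{Meromorphic continuation of Koba-Nielsen string amplitudes}, J. High Energy Phys. 09 (2020), 138; arXiv:1905.10879.

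\bibitem{BD} F. Brown, C. Dupont, \textit{Single-valued integration and superstring amplitudes in genus zero}, Comm. Math. Phys. 382 (2021), 815--874.

\bibitem{DFKR} M. D\"utsch, K. Fredenhagen, K. J. Keller, K. Rejzner, \textit{Dimensional regularization in position space, and a forest formula for Epstein-Glaser renormalization}, J. Math. Phys. 55 (2014), 122303; arXiv:1311.5424.

\bibitem{EG} H. Epstein, V. Glaser, \textit{The role of locality in perturbation theory}, Ann. Inst. H. Poincar\'e A 19 (1973), 211--295.

\bibitem{FW} P. G. O. Freund, E. Witten, \textit{Adelic string amplitudes}, Phys. Lett. B 199 (1987), 191--194.

\bibitem{GGP} I. M. Gel'fand, M. I. Graev, I. I. Pyatetskii-Shapiro, \textit{Representation Theory and Automorphic Functions}, Saunders, 1969.

\bibitem{GS} I. M. Gel'fand, G. E. Shilov, \textit{Generalized Functions}, Vol. 1, Academic Press, 1964.

\bibitem{Hormander} L. H\"ormander, \textit{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

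\bibitem{Igusa} J.-I. Igusa, \textit{An Introduction to the Theory of Local Zeta Functions}, AMS/IP Studies in Advanced Mathematics 14, 2000.

\bibitem{KN} Z. Koba, H. B. Nielsen, \textit{Reaction amplitude for $n$-mesons: a generalization of the Veneziano-Bardak\c{c}i-Ruegg-Virasoro model}, Nucl. Phys. B 10 (1969), 633--655.

\bibitem{NST} N. M. Nikolov, R. Stora, I. Todorov, \textit{Renormalization of massless Feynman amplitudes in configuration space}, Rev. Math. Phys. 26 (2014), 1430002; arXiv:1307.6854.

\bibitem{Sussman} E. Sussman, \textit{The singularities of Selberg- and Dotsenko-Fateev-like integrals}, arXiv:2301.03750.

\bibitem{Tate} J. Tate, \textit{Fourier analysis in number fields and Hecke's zeta-functions}, in: Algebraic Number Theory (J. W. S. Cassels, A. Fr\"ohlich, eds.), Academic Press, 1967, 305--347.

\bibitem{VZ} W. Veys, W. A. Z\'u\~niga-Galindo, \textit{Koba-Nielsen local zeta functions, convex subsets, and generalized Selberg-Mehta-Macdonald and Dotsenko-Fateev-like integrals}, arXiv:2507.08120.

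\bibitem{W1} J. Webster, \textit{log-Coulomb gas with norm-density in $p$-fields}, arXiv:2001.03892.

\bibitem{W2} J. Webster, \textit{log-Coulomb gases in the projective line of a $p$-field}, arXiv:2110.07854.

\end{thebibliography}

\end{document}
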